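# An Optimal Second Law for Shannon's Entropy in Quantum Statistical Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the inequality $S\ge H$, between the Shannon entropy of the energy populations and the von Neumann entropy, into a second law for the actual state of an isolated system. The system evolves for a time $t$ and then undergoes an arbitrary unitary operation. For $N$ spins or fermion modes with incommensurate one-body energies, any interaction, and all but countably many couplings, the final Shannon entropy is on average at least $S\,G(H/S)$. Here $G$ is an explicit convex function with $G(x)\ge(1+x)/2$, and it is optimal at every point. The same bound holds at typical times up to $O(\sqrt{N\ln N})$. We also determine exactly which spin interactions have a non-resonant spectrum in generic local fields. For these, the mean loss of entropy is at most $1-\gamma$, with $\gamma$ Euler's constant.

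## 1. Introduction

A version of quantum statistical mechanics which keeps two entropies apart was put forward by Fujikawa in 2000.${}^{1)}$ With $k=\hbar=1$ they are

$$H=-\mathrm{Tr}\,\rho\ln\rho,\qquad S=-\sum_np_n\ln p_n, \tag{1.1}$$

where $p_n=\langle n|\rho|n\rangle$ in the energy basis. They obey $S\ge H$, and $S$ is now usually called the diagonal entropy.${}^{2)}$ Fujikawa expressed the second law as the rise, from $H$ toward $S$, of the entropy $\bar H(\Delta t)$ of the density matrix averaged over a time $\Delta t$. He postulated that time-averaged observables relax, and left open which Hamiltonians ensure this.

The rise of $\bar H$ concerns an averaged matrix. To test the actual state, one may wait for a time $t$, perform a unitary operation, and evaluate the new Shannon entropy $S'(t)$. The inequality $S\ge H$ then gives only

$$S'(t)\ge H, \tag{1.2}$$

which is empty for a pure state.

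The strongest improvement known to us is due to Ikeda, Sakumichi, Polkovnikov and Ueda.${}^{3)}$ Assuming that all energy gaps are distinct, they proved that the time average of $S'$ exceeds $S-1$. They conjectured that $1$ can be replaced by $1-\gamma$. Their assumption is known to hold when the couplings themselves are generic.${}^{4)}$ It fails for free systems, and we shall see that their conclusion then fails by an extensive amount.

In this note we obtain three results.

1. Theorem 1 gives the optimal replacement for (1.2), with no assumption on the gaps or on the form of the interaction. In particular, at least half of $S-H$ is irreversible.
2. Theorem 2 classifies the fixed spin interactions whose spectrum is non-resonant in generic local fields. For these, Fujikawa's postulate holds in mean square.
3. Theorem 3 proves the conjectured constant $1-\gamma$ for non-resonant spectra, together with an exponential bound on the exceptional times.

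## 2. Shannon's Entropy after an External Operation

Let $\rho(t)$ evolve under a Hamiltonian $\hat{\cal H}$ on a space of dimension $2^N$. At time $t$ we apply a unitary $U$, which may depend on $\rho(0)$ and $\hat{\cal H}$ but not on $t$. This formulation follows refs. 3 and 5. Let $\{|y\rangle\}$ be a fixed orthonormal basis, such as the eigenbasis of a non-degenerate final Hamiltonian, and put

$$q_y(t)=\langle y|U\rho(t)U^\dagger|y\rangle,\qquad S'(t)=-\sum_yq_y(t)\ln q_y(t). \tag{2.1}$$

We write $\overline{S'}$ for the long-time average. The *fraction* of times having some property means the upper density of that set of times.

For $0\le r\le1$ define

$$\phi(r)=\tfrac12\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)}, \tag{2.2}$$

$$\psi(r)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\phi(r\cos\theta)=1-\sqrt{1-r^2}+\ln\frac{1+\sqrt{1-r^2}}2, \tag{2.3}$$

and define $G$ on $[0,1]$ by

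$$G\Big(1-\frac{\phi(r)}{\ln2}\Big)=1-\frac{\psi(r)}{\ln2}. \tag{2.4}$$

For $r=\tanh\xi$ one has $\phi'(r)=\xi$ and $\psi'(r)=\tanh(\xi/2)$. The slope of $G$ is therefore $\tanh(\xi/2)/\xi$, which decreases with $\xi$. Hence $G$ is convex, its slope rises from $0$ to $1/2$, and

$$G(0)=2-\frac1{\ln2}\simeq0.557,\qquad G(1)=1,\qquad G(x)\ge\frac{1+x}2. \tag{2.5}$$

**Theorem 1.** *Let $\hat n_1,\dots,\hat n_N$ be the occupation numbers, $0$ or $1$, of $N$ spins or fermion modes. Let $v_1,\dots,v_N$ be rationally independent, let $W$ be any hermitian operator, and put*

$$\hat{\cal H}=\sum_jv_j\hat n_j+gW. \tag{2.6}$$

*For all real $g$ outside a countable set, which does not contain $0$, the levels are non-degenerate, and every $\rho$ and $U$ satisfy*

$$\overline{S'}\ \ge\ S\,G(H/S)\ \ge\ \tfrac12(S+H). \tag{2.7}$$

*Moreover, for $0<\eta<1$ and $\Lambda=\ln(1/\eta)+18\ln(N+1)$,*

$$S'(t)\ \ge\ S\,G(H/S)-4\sqrt{N\Lambda} \tag{2.8}$$

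*except for at most a fraction $\eta$ of times.*

We read $S\,G(H/S)$ as $0$ when $S=0$. Almost every direction $v$ is rationally independent. After rescaling, the theorem thus covers $W+\sum_jh_j\hat n_j$ for every $W$ and almost every field $h$, however weak. It also covers translation-invariant interacting fermions.${}^{6)}$

The bound (2.7) is attained for every such Hamiltonian and every ratio $H/S$. Choose two levels, take the state $(1+r\sigma^x)/2$ on their span, and rotate $\sigma^x$ into $\sigma^z$. Then

$$S=\ln2,\qquad H=\ln2-\phi(r),\qquad \overline{S'}=\ln2-\psi(r). \tag{2.9}$$

At $g=0$, a product of $N$ such states multiplies all three quantities by $N$. An extensive amount of Shannon entropy can thus be lost, and the leading term of (2.8) is also optimal.

Some incommensurability is necessary. Take $v_j=2^j$, $g=0$, a pure state with equal amplitudes, and the discrete Fourier transform for $U$. Then $S=N\ln2$, while $q_y(t)$ is a Fejér kernel whose entropy is bounded independently of $N$.

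## 3. Time Averaging and Independent Phases

We first reduce Theorem 1 to a statement about $N$ random phases.

By Rellich's theorem,${}^{7)}$ the eigenvalues of (2.6) can be arranged as functions $E_n(g)$ analytic on the real line, with $n\in\{0,1\}^N$ and $E_n(0)=v\cdot n$. For each integer vector $(m_n)$, the function $\sum_nm_nE_n(g)$ either vanishes identically or has isolated zeros. We exclude all these isolated zeros other than $g=0$.

At any remaining $g$, a relation $\sum_n m_nE_n(g)=0$ also holds at $g=0$. The independence of the $v_j$ then gives

$$\sum_nm_n\,n=0\quad\text{in }\mathbb Z^N. \tag{3.1}$$

In particular the levels are distinct. From now on $|n\rangle$ denotes the eigenvector of $\hat{\cal H}$ with label $n$, and a "spin" means one digit of this label.

Let $K$ be the closure of the group $\{e^{-i\hat{\cal H}t}\}$. By Kronecker's theorem, $K$ consists of the diagonal unitaries $\mathrm{diag}(u_n)$ with $\prod_nu_n^{m_n}=1$ for every relation $(m_n)$. By (3.1) it contains $\mathrm{diag}(e^{-i\theta\cdot n})$ for all $\theta\in[0,2\pi]^N$.

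Time averages of continuous functions equal their Haar averages over $K$. The fraction of time spent in a closed subset of $K$ is at most its Haar measure. The Haar average can be taken first over $\theta$ and then over a further element of $K$, which changes neither $S$ nor $H$. It therefore suffices to study

$$\rho(\theta)_{nm}=\rho_{nm}\,e^{-i\theta\cdot(n-m)} \tag{3.2}$$

with independent uniform phases $\theta_j$. We write $\mathbb E$ for the average over them.

In the next section we prove that

$$\mathrm{Prob}\Big[S'(\theta)<S\,G(H/S)-3-\sqrt{8N\Lambda}\Big]\le\eta. \tag{3.3}$$

Since $3+\sqrt{8N\Lambda}<4\sqrt{N\Lambda}$, this gives (2.8).

It also gives (2.7). Apply (3.3) with $\eta=1/2$ to $\rho^{\otimes k}$ and $U^{\otimes k}$, with $kN$ independent phases. A sum of $k$ independent copies of $S'(\theta)$ is then at least $kS\,G(H/S)-O(\sqrt{k\ln k})$ with probability at least $1/2$. The law of large numbers yields $\mathbb E S'\ge S\,G(H/S)$.

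## 4. Second Law for an Arbitrary Interaction

We may assume $S>0$. Let $c+ax$ be the tangent to $G$ at $x=H/S$. Then

$$cS+aH=S\,G(H/S),\qquad a\ge0,\qquad c\ge\tfrac12,\qquad a+c\le1. \tag{4.1}$$

### 4.1 One spin

Consider a $2\times2$ density matrix whose Bloch vector has longitudinal component $z$, transverse length $r$ and total length $R$. Its Shannon entropy is $s=\ln2-\phi(z)$, and its von Neumann entropy is $h=\ln2-\phi(R)$. We claim that

$$\psi(r)\le(1-c)\,s-a\,h. \tag{4.2}$$

Put $\tau=1-z^2$ and $r^2=\tau u^2$ with $0\le u\le1$. Both $\phi$ and $\psi$ are series in $r^2$ with positive coefficients and no constant term. Hence

$$\psi(r)\le\tau\psi(u),\qquad s\ge\tau\ln2. \tag{4.3}$$

Since $R^2=1-\tau+\tau u^2\ge u^2$, we also have

$$R^{2k}-z^{2k}\ge(R^2-z^2)R^{2k-2}\ge\tau u^{2k},$$

so that $s-h\ge\tau\phi(u)$.

By (2.4), the inequality $G(x)\ge c+ax$ states that $\psi(u)\le a\phi(u)+(1-a-c)\ln2$. Multiplying by $\tau$ gives $\psi(r)\le a(s-h)+(1-a-c)s$, which is (4.2).

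### 4.2 Many spins

We use two known results, both for $\alpha\ge1$. The first is the Araki–Lieb–Thirring inequality with its limiting form:${}^{8)}$ for positive definite $A$ and $B$,

$$\mathrm{Tr}\,e^{\alpha(\ln B+2\ln A)}\le\mathrm{Tr}(ABA)^\alpha\le\mathrm{Tr}\,A^{2\alpha}B^\alpha. \tag{4.4}$$

The second is Epstein's theorem:${}^{9)}$ for any matrix $X$, the function $Q\mapsto\mathrm{Tr}(XQ^{1/\alpha}X^\dagger)^\alpha$ is concave on $Q\ge0$.

For $0<\lambda\le1$ define

$$\mu=\frac\lambda{1+\lambda},\qquad 1-\frac1\alpha=a\mu,\qquad\kappa=(1-c)\mu, \tag{4.5}$$

so that $1\le\alpha\le1+\lambda$. For $T\ge0$ put $f_T(\theta)=\sum_{n,m}T_{nm}e^{-i\theta\cdot(n-m)}\ge0$. We write $\|f\|_{1+\lambda}=(\mathbb Ef^{1+\lambda})^{1/(1+\lambda)}$ and $\|B\|_\alpha=(\mathrm{Tr}B^\alpha)^{1/\alpha}$.

**Lemma.** *Let $B\ge0$, let $\delta$ be a diagonal density matrix on $N$ spins, and put $T=\delta^{\kappa/2}B\,\delta^{\kappa/2}$. Then*

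$$\|f_T\|_{1+\lambda}\le e^{N\lambda^2}\|B\|_\alpha. \tag{4.6}$$

*Proof.* By continuity we may take $B$ and $\delta$ invertible.

Let $N=1$, and rescale $B$ so that $T$ is a density matrix with parameters $r,s,h$. Then $f=f_T=1+r\cos(\theta-\theta_0)$ and $\mathbb Ef\ln f=\psi(r)$. On $0\le f\le2$ one has $f^\lambda\le1+\lambda\ln f+\lambda^2\ln^2f$ and $f\ln^2f\le1$. Thus

$$\|f\|_{1+\lambda}\le e^{\mu\psi(r)+\lambda^2}. \tag{4.7}$$

On the other hand, the left half of (4.4) and the Gibbs variational principle give

$$\ln\mathrm{Tr}B^\alpha\ge\ln\mathrm{Tr}\,e^{\alpha(\ln T-\kappa\ln\delta)}\ge(1-\alpha)h-\alpha\kappa\,\mathrm{Tr}\,T\ln\delta. \tag{4.8}$$

Since $-\mathrm{Tr}\,T\ln\delta\ge s$, we obtain $\ln\|B\|_\alpha\ge\mu[(1-c)s-ah]$. By (4.2) this is at least $\mu\psi(r)$, which settles $N=1$.

For the induction step, normalize $Q=B^\alpha$ to unit trace. Write $n=(n_1,n')$ and $\delta_n=\delta'_{n'}\,w_{n'}(n_1)$, where $\delta'$ is the marginal distribution and $w_{n'}$ the conditional one. Define

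$$X|n_1,n'\rangle=e^{-i\theta_1n_1}\,w_{n'}(n_1)^{\kappa/2}\,|n'\rangle. \tag{4.9}$$

At fixed $\theta_1$, the function $f_T$ is the one associated with $XBX^\dagger$ and $\delta'$ on $N-1$ spins. Its norm in the remaining phases is therefore at most $e^{(N-1)\lambda^2}\|XBX^\dagger\|_\alpha$.

The quantity $\mathrm{Tr}(XQ^{1/\alpha}X^\dagger)^\alpha$ is unchanged when $Q$ is conjugated by a diagonal unitary acting on $n'$ alone. By concavity, averaging $Q$ over these unitaries cannot lower it. The average is $\bigoplus_{n'}\pi_{n'}Q_{n'}$, with probabilities $\pi_{n'}$ and $2\times2$ density matrices $Q_{n'}$. Hence

$$\|XBX^\dagger\|_\alpha^\alpha\le\sum_{n'}\pi_{n'}\,f_{n'}(\theta_1)^\alpha, \tag{4.10}$$

where $f_{n'}$ is the one-spin function associated with $Q_{n'}^{1/\alpha}$ and $w_{n'}$. The case $N=1$ gives $\|f_{n'}\|_{1+\lambda}\le e^{\lambda^2}$.

Now take the $L^{(1+\lambda)/\alpha}$ norm of (4.10) in $\theta_1$. By Minkowski's inequality it is at most $e^{\alpha\lambda^2}$, and (4.6) follows. $\square$

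### 4.3 The final entropy

First consider a matrix $\sigma\ge0$ with

$$\mathrm{Tr}\,\sigma\le1,\qquad\sigma_{nn}\le e^{-k},\qquad\|\sigma\|\le e^{-l}.$$

Define $q^\sigma_y(\theta)$ by (2.1) and (3.2), with $\sigma$ in place of $\rho$. We show that

$$\mathbb E\sum_y(q_y^\sigma)^{1+\lambda}\le\exp\big[2N\lambda^2-\lambda(ck+al)\big]. \tag{4.11}$$

Put $y_n=\langle n|U^\dagger|y\rangle$. Then $q^\sigma_y=f_T$ with $T_{nm}=y_n^*\sigma_{nm}y_m$. Its mean $\bar q_y=\sum_n|y_n|^2\sigma_{nn}$ satisfies $\bar q_y\le e^{-k}$ and $\sum_y\bar q_y\le1$.

Apply the Lemma with $\delta_n=|y_n|^2$ and $B_{nm}=|y_n|^{-\kappa}T_{nm}|y_m|^{-\kappa}$, omitting indices with $y_n=0$. The number $\nu=\alpha(1-\kappa)$ lies in $(0,1]$. The right half of (4.4) and Hölder's inequality give

$$\mathrm{Tr}B^\alpha\le\sum_n|y_n|^{2\nu}(\sigma^\alpha)_{nn}\le e^{-(\alpha-1)l}\sum_n|y_n|^{2\nu}\sigma_{nn}\le e^{-(\alpha-1)l}\,\bar q_y^{\,\nu}. \tag{4.12}$$

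By (4.5) and (4.6),

$$\mathbb E(q^\sigma_y)^{1+\lambda}\le e^{2N\lambda^2-\lambda al}\,\bar q_y^{\,1+c\lambda}.$$

Summing over $y$ proves (4.11).

We now cut a general $\rho$ into such pieces. Give each probability $p$ the index $\min(N,\lfloor-\ln p\rfloor)$. Let $\Pi_k$ project on the energy eigenvectors whose population has index $k$. Let $P_l$ project on the eigenvectors of $\rho$ whose eigenvalue has index $l$. The $(N+1)^2$ operators

$$A_{kl}=\Pi_k\,\rho^{1/2}P_l \tag{4.13}$$

are orthogonal in the Hilbert–Schmidt product, and their sum is $\rho^{1/2}$. Each $\sigma_{kl}=A_{kl}A_{kl}^\dagger$ obeys (4.11).

Put $w_{kl}=\mathrm{Tr}\,\sigma_{kl}$ and $L_{kl}=ck+al\le N$. For any distribution on $2^N$ points, the mean index falls short of the entropy by at most $1+2^Ne^{-N-1}<2$. Therefore

$$\sum_{k,l}w_{kl}L_{kl}\ge cS+aH-2. \tag{4.14}$$

If $\Lambda>2N$, then (3.3) is trivial. Otherwise choose $\lambda=\sqrt{\Lambda/2N}$ and $\Delta=\sqrt{8N\Lambda}$, so that $\lambda\Delta=2N\lambda^2+\Lambda$. By Markov's inequality, with probability at least $1-\eta$ all the pieces satisfy

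$$\sum_y(q^{\sigma_{kl}}_y)^{1+\lambda}\le\frac{(N+1)^2}\eta\,e^{2N\lambda^2-\lambda L_{kl}}. \tag{4.15}$$

Fix such a $\theta$. For $x\ge0$ let $Y_x=\{y:q_y\ge e^{-x}\}$, a set with at most $e^x$ elements. If $L_{kl}\ge x+\Delta$, Hölder's inequality and (4.15) give

$$\Big(\sum_{y\in Y_x}q_y^{\sigma_{kl}}\Big)^{1+\lambda}\le e^{\lambda x}\sum_y(q_y^{\sigma_{kl}})^{1+\lambda}\le(N+1)^{-16}. \tag{4.16}$$

The square root of $\sum_{y\in Y_x}q_y$ is the Hilbert–Schmidt norm of $\rho^{1/2}$ after the phases, $U$, and the projection on $Y_x$ have been applied. By (4.16), each piece with $L_{kl}\ge x+\Delta$ contributes at most $(N+1)^{-4}$ to this norm. The other pieces together contribute at most the square root of their total weight. Hence

$$\sum_{y\in Y_x}q_y\le\sum_{L_{kl}<x+\Delta}w_{kl}+\frac3{(N+1)^2}. \tag{4.17}$$

Finally, $S'=\int_0^\infty(1-\sum_{y\in Y_x}q_y)\,dx$. Keeping only the range $0\le x\le N$, we find

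$$S'\ge\sum_{k,l}w_{kl}L_{kl}-\Delta-1\ge cS+aH-3-\Delta. \tag{4.18}$$

With (4.1) this is (3.3), and Theorem 1 is proved.

## 5. Non-Resonant Hamiltonians

Call a spectrum *non-resonant* if no nonzero integer vector satisfies both $\sum_nm_n=0$ and $\sum_nm_nE_n=0$. Such a spectrum has distinct levels and distinct gaps.

Consider $N\ge2$ spins with

$$\hat{\cal H}=W+\sum_j\vec b_j\cdot\vec\sigma_j, \tag{5.1}$$

where $W$ is traceless and has no one-spin terms. A *bond* is the support of a Pauli product that occurs in $W$. No restriction is placed on the size or range of the bonds.

**Theorem 2.** *If the bonds connect all the spins and some bond has even size, the spectrum of (5.1) is non-resonant for almost all fields. In every other case it has degenerate gaps for all fields.*

The second statement is elementary. A disconnected system has an additive spectrum. If all bonds are odd, antiunitary spin reversal sends $\hat{\cal H}$ to $-\hat{\cal H}$, and the gap $E-E'$ recurs between $-E'$ and $-E$.

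For the first statement, write $\vec b_j=R_j\vec e_j$ with unit vectors $\vec e_j$. Choose a frame at each site with $\vec e_j$ as its $z$ axis, so that $\hat{\cal H}=W+\sum_jR_j\sigma^z_j$. Label the product basis by $z\in\{\pm1\}^N$, and let $J_P$ be the coefficient of $\prod_{j\in P}\sigma_j^z$ in $W$. Almost all frames have two properties:

(a) $\langle z|W|z'\rangle\ne0$ whenever $z$ and $z'$ differ exactly on a nonempty subset of a bond.

(b) No nontrivial combination of the $J_P$ over bonds $P$, with coefficients $0,\pm1$, vanishes.

Indeed, each of these quantities is analytic in the frames. A contributing bond gives a nonzero multilinear form, evaluated on axis vectors and complex transverse vectors, and each family spans $\mathbb C^3$ as the frame varies. Different bonds have different parities under the reversals $\vec e_j\to-\vec e_j$ at unflipped sites. They therefore cannot cancel identically.

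Fix such frames and let $R$ be complex. Let $\Gamma$ be the group of permutations of the eigenvalues produced by continuation along loops that avoid degeneracies. Where the numbers $z\cdot R$ are more than $2\|W\|$ apart, exactly one eigenvalue lies within $\|W\|$ of each. This region is connected, since any path avoiding the complex hyperplanes $(z-z')\cdot R=0$ can be scaled into it. We may thus regard $\Gamma$ as acting on the labels $z$.

Take a nonempty subset $A$ of a bond and a sign pattern $\epsilon$ on $A$. Let $R^0$ be a generic point of the hyperplane $\ell(R)=\sum_{j\in A}\epsilon_jR_j=0$. Put $R=MR^0+\zeta u$, where $\ell(u)=1$ and $\zeta$ ranges over a large fixed disc.

As $M\to\infty$, the only levels that stay a bounded distance apart are the pairs $z_\pm=(\pm\epsilon,w)$, where $w$ is the configuration outside $A$. By degenerate perturbation theory, the squared splitting of such a pair is holomorphic in $\zeta$ and converges uniformly to

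$$(2\zeta+D_w)^2+4|\langle z_+|W|z_-\rangle|^2,\qquad D_w=\langle z_+|W|z_+\rangle-\langle z_-|W|z_-\rangle. \tag{5.2}$$

By (a), this has one simple zero in the upper half-plane, with real part $-D_w/2$. A loop starting at large real $\zeta$ can encircle exactly those upper zeros for which $D_w$ lies in a chosen set. For large $M$ it exchanges exactly the corresponding pairs.

Encircling all the upper zeros shows that $\Gamma$ contains the permutation

$$F_{A,\epsilon}:\quad\text{flip the spins in }A\text{ if and only if }z|_A=\pm\epsilon. \tag{5.3}$$

For $A=\{j\}$ and $\epsilon=+1$ we have $D_w=2\sum_{P\ni j}J_P\prod_{k\in P\setminus j}z_k$. By (b), this number determines each of the products. Thus, for every bond $P\ni j$, the group $\Gamma$ also contains

$$C_{j,P}:\quad\text{flip spin }j\text{ if and only if }\prod_{k\in P\setminus j}z_k=-1. \tag{5.4}$$

The cases $|A|=1,2$ of (5.3) give all single flips and all swaps within a bond. By connectedness, all permutations of the sites lie in $\Gamma$. Ordered pairs of labels at the same Hamming distance $d$ are therefore equivalent. Different distances are linked as follows.

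- If all bonds have size two, $C_{j,\{j,k\}}$ raises the distance of a pair that differs at $k$ but not at $j$. This links $d=1,\dots,N$.
- Otherwise take $|A|=3$, and a pair that differs at one site of $A$, with one member equal to $\epsilon$ on $A$. Then $F_{A,\epsilon}$ raises its distance by one, which links $d=1,\dots,N-1$. For an even bond $P$, the permutation $C_{j,P}$ takes the pair $(z,-z)$ to distance $N-1$.

Hence $\Gamma$ is doubly transitive, and so it acts irreducibly on the complex vectors $m$ with $\sum_zm_z=0$. Among these, the vectors with $\sum_zm_zE_z(R)\equiv0$ form an invariant subspace. This is not the whole space, because the levels are not all equal, so it is zero.

Each nontrivial integer relation therefore holds only on a null set of real $R$. There are countably many such relations, and Fubini's theorem completes the proof of Theorem 2.

Distinct gaps imply the known estimate${}^{10)}$

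$$\overline{\big|\langle\hat O(t)\rangle-\langle\hat O\rangle_0\big|^2}\le\|\hat O\|^2\sum_np_n^2, \tag{5.5}$$

where $\langle\hat O\rangle_0=\sum_np_n\hat O_{nn}$. Averaging over a finite window cannot increase the left-hand side. For the least biased populations of ref. 1, spread over exponentially many levels, the right-hand side is exponentially small. The Hamiltonians of Theorem 2 thus satisfy the postulate (4.2) of ref. 1 in mean square over the starting time, whatever the initial coherences.

### 5.1 The entropy loss

**Theorem 3.** *For a non-resonant spectrum, every $\rho$ and $U$ satisfy*

$$\overline{S'}\ge S-(1-\gamma), \tag{5.6}$$

*and no smaller constant works in all dimensions. For $x>0$, the fraction of times with $S'(t)\le S-x$ is at most $\sqrt2\,e^{-x/2}$.*

*Proof.* By Kronecker's theorem, each level may now be given its own independent uniform phase $\theta_n$. With $\bar q_y=\mathbb Eq_y$ and $f_y=q_y/\bar q_y$,

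$$\overline{S'}=-\sum_y\bar q_y\ln\bar q_y-\sum_y\bar q_y\,\mathbb Ef_y\ln f_y. \tag{5.7}$$

The first term is at least $S$, because $\bar q$ is a doubly stochastic image of $p$. Each $f_y$ is a convex combination of functions $|\sum_nc_ne^{i\theta_n}|^2$ with $\sum_n|c_n|^2=1$. By convexity of $f\ln f$, it suffices to treat one of these.

Let $F(\zeta)=|\zeta|^2\ln|\zeta|^2$. Formula (2.3) gives

$$\mathbb E_\theta F(\zeta+\sqrt s\,e^{i\theta})=(|\zeta|^2+s)\ln\max(|\zeta|^2,s)+2\min(|\zeta|^2,s). \tag{5.8}$$

This is continuously differentiable in $s$, linear for $s\le|\zeta|^2$, and convex beyond. By Jensen's inequality, replacing one $e^{i\theta_n}$ by a standard complex Gaussian cannot lower the mean of $F$.${}^{11)}$ Replacing all of them gives

$$\mathbb Ef_y\ln f_y\le\int_0^\infty s\ln s\,e^{-s}\,ds=1-\gamma. \tag{5.9}$$

This proves (5.6). By the central limit theorem, a pure state with equal amplitudes and a Fourier transform for $U$ approach equality as the dimension grows.

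For the last statement, let the set $\Omega$ of phases with $S'\le S-x$ have measure $\beta>0$. Let $\rho_\Omega$ and $q^\Omega$ be the averages of the state and of $q$ over $\Omega$. The matrix $\rho_\Omega$ has diagonal $p$ and satisfies $\beta\rho_\Omega\le\mathrm{diag}(p)$. Operator monotonicity of the logarithm shows that its von Neumann entropy is at least $S+\ln\beta$. Consequently

$$-\sum_yq_y^\Omega\ln\bar q_y\ge-\sum_yq^\Omega_y\ln q^\Omega_y\ge S+\ln\beta. \tag{5.10}$$

As in ref. 3, positivity of $\rho$ gives $\mathbb Eq_y^2\le2\bar q_y^2$. By Jensen's inequality, the mean over $\Omega$ of $\sum_yq_y\ln(q_y/\bar q_y)$ is then at most $\ln(2/\beta)$. Subtracting this from (5.10) yields $S-x\ge S-\ln(2/\beta^2)$, which is the stated bound. $\square$

## 6. Discussion

We first relate these results to the entropy law of ref. 1. If $U$ diagonalizes the time-averaged density matrix, concavity bounds the mean of $S'$ by $\bar H$. Thus

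$$H\le\min_U\frac1{\Delta t}\int_0^{\Delta t}S'(t)\,dt\le\bar H(\Delta t)\le S. \tag{6.1}$$

The second member measures how much of the rise of $\bar H$ cannot be undone by an operation chosen in advance. For long windows, Theorem 1 places it above $S\,G(H/S)$, and Theorem 3 places it within $1-\gamma$ of $S$. The convergence in $\Delta t$ is uniform in $\rho$ and $U$, since the functions $S'$ are equicontinuous on $K$.

We next comment on the closest earlier work.

The inequality conjectured in ref. 3 is the bound $1-\gamma$ on the last term of (5.7). We have proved it for non-resonant spectra, a stronger assumption than distinct gaps. Whether distinct gaps suffice remains open here, although Theorem 2 shows that the two assumptions coincide for almost all fields in (5.1). The constant $1-\gamma$ also arises from the Porter–Thomas statistics of time-evolved pure states.${}^{12)}$ The typical-time bound of ref. 3 requires a large effective dimension and gives a power-law exceptional fraction, while that of Theorem 3 is exponential and holds for every state.

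Hall's entropic uncertainty relation for phase measurements${}^{13)}$ corresponds to (2.7) with $G(x)$ replaced by $x$. The form of (2.7) resembles Mrs. Gerber's lemma,${}^{14)}$ and the passage from one spin to many follows the method of Bonami and Beckner.${}^{15)}$ The exceptional role of odd interactions is known from the theory of quantum simulation.${}^{16)}$ In contrast to ref. 4, Theorem 2 keeps the interaction fixed and varies only the fields.

In conclusion, the two entropies $S$ and $H$ determine the exact worst-case outcome of an operation performed at a random time. We have given no quantitative upper bound on the waiting time. By (6.1) it must be long enough for $\bar H$ to rise, and for pure lattice states $\bar H$ grows only logarithmically with $\Delta t$.${}^{17)}$ Estimating this time for a given interaction is the main remaining problem.

## References and Notes

1) K. Fujikawa, *Remarks on Shannon's Statistical Inference and the Second Law in Quantum Statistical Mechanics*, preprint UT-878 (2000).

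2) A. Polkovnikov, Ann. Phys. **326** (2011) 486; arXiv:0806.2862.

3) T. N. Ikeda, N. Sakumichi, A. Polkovnikov and M. Ueda, Ann. Phys. **354** (2015) 338; arXiv:1303.5471.

4) Y. Huang, *Extensive entropy from unitary evolution*, arXiv:2104.02053.

5) S. Goldstein, T. Hara and H. Tasaki, *The second law of thermodynamics for pure quantum states*, arXiv:1303.6393.

6) On a ring of odd prime length $N$, take $v_j=v_0+\cos(2\pi j/N+\vartheta)$. An integer relation valid for all $v_0$ and $\vartheta$ requires $\sum_j m_je^{2\pi ij/N}=0$ and $\sum_jm_j=0$. The first condition makes all $m_j$ equal, and the second makes them zero. The $v_j$ are thus independent for almost all $v_0,\vartheta$. This use of prime lengths is taken from N. Shiraishi and H. Tasaki, J. Stat. Phys. **191** (2024) 82.

7) T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II, §6.

8) H. Araki, Lett. Math. Phys. **19** (1990) 167. Araki's theorem implies that $\mathrm{Tr}(A^tB^tA^t)^{\alpha/t}$ is non-decreasing in $t>0$. The left half of (4.4) is the limit $t\to0$.

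9) H. Epstein, Commun. Math. Phys. **31** (1973) 317.

10) A. J. Short, New J. Phys. **13** (2011) 053009, following P. Reimann, Phys. Rev. Lett. **101** (2008) 190403.

11) This comparison is a case of the method of A. Baernstein II and R. C. Culverhouse, Studia Math. **152** (2002) 231.

12) D. K. Mark et al., Phys. Rev. X **14** (2024) 041051.

13) M. J. W. Hall, J. Phys. A **51** (2018) 364001; arXiv:1804.01343.

14) A. D. Wyner and J. Ziv, IEEE Trans. Inf. Theory **19** (1973) 769.

15) A. Bonami, Ann. Inst. Fourier **20** (1970) 335; W. Beckner, Ann. Math. **102** (1975) 159.

16) M. J. Bremner, J. L. Dodd, M. A. Nielsen and D. Bacon, Phys. Rev. A **69** (2004) 012313.

17) M. Fagotti, SciPost Phys. **6** (2019) 059.
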